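\documentclass[reqno,12pt,centertags]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bfi}{{\mathbf i}}
\newcommand{\tr}{{\mathrm T}}
\newcommand{\HH}{{\mathfrak H\times\mathfrak H}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Sp}{\operatorname{Spec}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
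\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We obtain Taylor expansions of every order, in any number of parameters, for resolvents, Riesz projections and finite dimensional spectral parts of self-adjoint extensions with varying boundary conditions. The trace operator need not be bounded or surjective. We characterize the boundary conditions at which the resolvent expansions hold for all smooth families. At an arbitrary boundary condition we give, for strictly monotone paths with norm continuous resolvent, necessary and sufficient conditions for the resolvent and for the eigenvalues to have an expansion of any prescribed order. As an application, we determine when the Robin eigenvalues of a Lipschitz domain have second and third order expansions in the Dirichlet limit.
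\end{abstract}

\title[Resolvent expansions of all orders]{Resolvent expansions of all orders for self-adjoint extensions with unbounded traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the dependence of a self-adjoint extension of a symmetric operator on its boundary condition. If the boundary condition has a Taylor expansion of order $N$, one would like to know whether the resolvent and the eigenvalues have one too, and to compute its coefficients. Y.~Latushkin and S.~Sukhtaiev \cite{LS2} did this for $N=2$, for one parameter, and for an ordinary boundary triplet, that is, for a bounded and surjective trace operator. We remove these three restrictions. For ordinary triplets, the first two can be removed by expanding Krein's formula in a Neumann series. The difficulty lies in the third, which excludes the Dirichlet and Neumann traces of partial differential operators. Without it the conclusions of \cite{LS2} can fail, and the problem is to decide when they hold.

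For unbounded traces with dense range, expansions of the first order were obtained in \cite{LS1}, under the assumption that the resolvent is continuous in the parameter as an operator into the domain of the trace. That paper also lets the trace depend on the parameter, which we do not. A first order theory for a class of non-self-adjoint operators is given in \cite{CS}. The extension theory behind unbounded traces is that of generalized and quasi boundary triples \cite{BL,BM,DHM,DM}.

A model case is the Robin condition $u+t\partial_\nu u=0$ with $t\downarrow0$, which is also a large coupling limit. For such limits, a criterion for convergence of the resolvents at the rate $\cO(t)$ can be found in \cite{BBB}. On $C^\infty$ domains, F.~Belgacem, H.~BelHadjAli, A.~BenAmor and A.~Thabet \cite{BBBT} expanded the Robin eigenvalues to the second order; see \cite{CCH} for higher order expansions with the opposite sign of $t$. On Lipschitz domains, R.~Ognibene \cite{O} proved the first order expansion. Our results give a necessary and sufficient condition for each order on every bounded Lipschitz domain.

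We use several classical ideas. The recursion for the eigenvalues is a boundary version of Bloch's degenerate perturbation theory \cite{Bl}. The sufficiency part of our criterion is an instance of Wigner's $2n+1$ rule, according to which an approximate eigenvector of order $n$ determines the eigenvalue to order $2n+1$. The necessity part is modeled on the Hamburger--Nevanlinna theorem \cite[Chapter 3]{Ak}, which relates the asymptotics of a Stieltjes transform to the existence of moments.

Let us describe the results. Let $\tr$ be a closed trace operator with dense range in $\HH$, and let the extensions $\cA_t$, $t\in\cI\subset\bbR^d$, correspond to Lagrangian planes $\cF_t\subset\HH$. In Theorems \ref{tRes} and \ref{tEig} we give recursions for all Taylor coefficients. We prove that if $\tr(\cA_t-\bfi)^{-1}$ stays bounded, then the expansions hold to every order for which the recursions make sense (for the resolvent, in general in the strong topology). Both requirements are automatic if
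\begin{equation}\label{trans}
\ran(\tr)+\cF_0=\HH,
\end{equation}
in particular for ordinary triplets, and then all expansions hold in norm. Theorem \ref{tOpt} shows that \eqref{trans} is optimal: if it fails, the resolvent is discontinuous along some $C^\infty$ path. It also shows that continuity along a single two-sided strictly monotone path implies \eqref{trans}, and hence expansions of all orders along all smooth families. For one-sided strictly monotone paths \eqref{trans} may fail. In this case Proposition \ref{pStab} shows that continuity of the resolvent implies the bound on $\tr(\cA_t-\bfi)^{-1}$, and Theorem \ref{tSharp} shows that an expansion of order $N$ exists if and only if the first half of the recursion makes sense, as specified in Definition \ref{dCN}. For example, the lowest Robin eigenvalue of a polygon has a second order expansion in the Dirichlet limit exactly when the polygon is convex, and a third order expansion exactly when all angles are smaller than $2\pi/3$.

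\section{Resolvent expansions}

Let $A$ be a closed, densely defined, symmetric operator in a complex Hilbert space $\cH$. We write $\cH_+$ for $\dom(A^*)$ with the graph norm $\|\cdot\|_+$, and use the same symbol for the norm of operators with values in $\cH_+$. The letters $c,C$ denote positive constants. For a Hilbert space $\mathfrak H$ we put
\[
J=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad \omega(x,y)=\langle Jx,y\rangle,\quad x,y\in\HH .
\]
A subspace $\cF\subset\HH$ is Lagrangian if $\cF^\perp=J\cF$.

\begin{hypothesis}\label{h1}
The trace operator $\tr=[\Gamma_0,\Gamma_1]^\top:\cD\to\HH$ is defined on a linear subspace $\cD\subset\cH_+$, has dense range, and satisfies
\begin{equation}\label{green0}
\langle A^*u,v\rangle-\langle u,A^*v\rangle=\omega(\tr u,\tr v),\qquad u,v\in\cD.
\end{equation}
\end{hypothesis}

If $u_k\to0$ in $\cH_+$ and $\tr u_k\to x$, then $Jx\perp\ran(\tr)$ by \eqref{green0}, so $x=0$. Thus $\tr$ is closable, and its closure satisfies Hypothesis \ref{h1}. \emph{From now on we replace $\tr$ by its closure} and give $\cD$ the graph norm of $\tr$. By the closed graph theorem, a bounded operator into $\cH_+$ with range in $\cD$ is bounded into $\cD$.

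\begin{hypothesis}\label{h2}
Assume Hypothesis \ref{h1}. Let $\cI\subset\bbR^d$ be a convex set with nonempty interior, and let $0\in\cI$. For $t\in\cI$, let $Q_t$ be the orthogonal projection onto a Lagrangian plane $\cF_t$, with $\|Q_t-Q_0\|\to0$ as $t\to0$. Let $\cA_t$ be a self-adjoint extension of $A$ such that
\[
\dom(\cA_t)\subset\cD,\qquad \tr(\dom(\cA_t))\subset\cF_t,
\]
and assume that $\tr(\dom(\cA_0))$ is dense in $\cF:=\cF_0$. Put $R_t(\zeta)=(\cA_t-\zeta)^{-1}$.
\end{hypothesis}

All asymptotic statements refer to $t\to0$ in $\cI$. A function of $t$ \emph{has an expansion of order $N$} if it differs from a polynomial by $o(|t|^N)$ in norm. We call $\cF$ \emph{transversal} if \eqref{trans} holds.

We work in coordinates adapted to $\cF$. Define $\tau_0,\tau_1:\cD\to\cF$ by $\tau_0=-Q_0J\tr$ and $\tau_1=Q_0\tr$. Then $\tr=\tau_1+J\tau_0$, and \eqref{green0} reads
\begin{equation}\label{green}
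\langle A^*u,v\rangle-\langle u,A^*v\rangle=\langle\tau_1u,\tau_0v\rangle-\langle\tau_0u,\tau_1v\rangle .
\end{equation}
For small $t$ the plane $\cF_t$ is a graph over $\cF$:
\[
\cF_t=\{x+JB_tx:x\in\cF\},\qquad B_t=-Q_0JQ_t(Q_0Q_t|_\cF)^{-1}=B_t^*\in\cB(\cF).
\]
Conversely, each $B=B^*\in\cB(\cF)$ defines in this way a Lagrangian plane, whose projection is a real analytic function of $B$. If $Q_t$ has an expansion of order $N$, then
\[
B_t=B^{(1)}(t)+\dots+B^{(N)}(t)+o(|t|^N).
\]
Here and below a superscript $(k)$ marks a homogeneous polynomial of degree $k$ in $t$. In particular, $B^{(k)}=-Q_0JQ^{(k)}|_\cF$ for $k=1,2$.

Put $\beta_t=\tau_0-B_t\tau_1$. The restriction of $A^*$ to $\ker\beta_t$ is symmetric and extends $\cA_t$, so $\dom(\cA_t)=\ker\beta_t$. By \eqref{green},
\begin{equation}\label{greent}
\langle A^*v,w\rangle-\langle v,\cA_tw\rangle=-\langle\beta_tv,\tau_1w\rangle,\qquad v\in\cD,\ w\in\dom(\cA_t).
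\end{equation}
For $\zeta\notin\Sp(\cA_t)$ let $\gamma_t(\zeta)=(\tau_1R_t(\bar\zeta))^*\in\cB(\cF,\cH)$, and write $\gamma=\gamma_0$. Taking $w=R_t(\bar\zeta)f$ in \eqref{greent} gives
\begin{equation}\label{rep}
v=R_t(\zeta)(A^*-\zeta)v+\gamma_t(\zeta)\beta_tv,\qquad v\in\cD.
\end{equation}
Finally, let $\cG=\ran(\tau_0)$, which is dense in $\cF$. The next lemma collects facts that are standard for quasi boundary triples, cf.\ \cite{BL,BM,DHM}.

\begin{lemma}\label{lWeyl}
Assume Hypothesis \ref{h2} and let $\zeta\notin\Sp(\cA_0)$.
\begin{enumerate}
\item The operator $\gamma(\zeta)$ is injective and has range in $\ker(A^*-\zeta)$. One has $\gamma(\zeta)y\in\cD$ if and only if $y\in\cG$, and then $\tau_0\gamma(\zeta)y=y$.
\item Define on $\cG$ the operators
\[
M(\zeta)=\tau_1\gamma(\zeta),\qquad E(\zeta)=M(\zeta)-\bfi(\Im\zeta)\gamma(\zeta)^*\gamma(\zeta),\qquad E=E(\bfi).
\]
Then $E(\zeta)$ is closed and symmetric, $E(\zeta)-E$ is bounded, and
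\begin{equation}\label{Eest}
\|\tau_1v-E\tau_0v\|\le C\|v\|_+,\qquad v\in\cD.
\end{equation}
\item The plane $\cF$ is transversal if and only if $\cG=\cF$, and if and only if $E$ is bounded.
\item Let $B=B^*\in\cB(\cF)$ have range in $\cG$, and let $I-M(\pm\bfi)B$ be invertible. Then the restriction of $A^*$ to $\ker(\tau_0-B\tau_1)$ is self-adjoint. Whenever $I-M(\zeta)B$ is invertible, its resolvent at $\zeta$ is
\begin{equation}\label{krein}
R_0(\zeta)+\gamma(\zeta)B(I-M(\zeta)B)^{-1}\gamma(\bar\zeta)^*.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The range of $\gamma(\zeta)^*$ is $\tau_1(\dom(\cA_0))$, which is dense, so $\gamma(\zeta)$ is injective. By \eqref{rep},
\begin{equation}\label{rep0}
\gamma(\zeta)\tau_0v=v-R_0(\zeta)(A^*-\zeta)v .
\end{equation}
Hence $\gamma(\zeta)y\in\cD\cap\ker(A^*-\zeta)$ and $\tau_0\gamma(\zeta)y=y$ for $y\in\cG$. By density, the whole range of $\gamma(\zeta)$ lies in $\ker(A^*-\zeta)$. If $v=\gamma(\zeta)y\in\cD$, then \eqref{rep0} and injectivity give $y=\tau_0v$. This proves (1).

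The operator $M(\zeta)$ is closed because $\tr$ is closed. Formula \eqref{green} with $u=v=\gamma(\zeta)y$ shows that $\langle E(\zeta)y,y\rangle$ is real. Applying $\tau_1$ to \eqref{rep0} gives \eqref{Eest}, and \eqref{Eest} with $v=\gamma(\zeta)y$ shows that $M(\zeta)-E$ is bounded. This proves (2). Part (3) follows from $(I-Q_0)\tr=J\tau_0$ and the closed graph theorem. In (4), the restriction is symmetric by \eqref{green}. If $u$ is the image of $f$ under \eqref{krein}, then $(A^*-\zeta)u=f$, $\tau_1u=(I-M(\zeta)B)^{-1}\gamma(\bar\zeta)^*f$ and $\tau_0u=B\tau_1u$. Both assertions follow.
\end{proof}

Let $D_t(\zeta)=R_t(\zeta)-R_0(\zeta)$. The operator $\cC_\zeta=(\cA_0-\bar\zeta)R_0(\zeta)$ is unitary, and $\gamma(\bar\zeta)^*=\gamma(\zeta)^*\cC_\zeta$. Taking $v=R_t(\zeta)f$ in \eqref{rep0}, and then applying $\tau_1$, we obtain
\begin{align}
&D_t(\zeta)=\gamma(\zeta)\tau_0R_t(\zeta)=\gamma(\zeta)B_t\tau_1R_t(\zeta),\label{diff}\\
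&(\tau_1-E(\zeta)\tau_0)R_t(\zeta)=\gamma(\zeta)^*\big(\cC_\zeta+\bfi(\Im\zeta)D_t(\zeta)\big).\label{key}
\end{align}

Our first main result involves the stability condition
\begin{equation}\label{stab}
\|\tr R_t(\bfi)\|_{\cB(\cH,\HH)}=\cO(1)
\end{equation}
and the recursion
\begin{equation}\label{arec}
a^{(k)}=B^{(k)}\gamma(\bar\zeta)^*+\sum_{j=1}^{k-1}B^{(j)}M(\zeta)a^{(k-j)},\qquad k\ge1.
\end{equation}
The term $a^{(k)}$ is defined, and has coefficients in $\cB(\cH,\cF)$, as soon as the preceding terms have ranges in $\cG$.

\begin{theorem}\label{tRes}
Assume Hypothesis \ref{h2}, let $Q_t$ have an expansion of order $N\ge1$, and let $\zeta\notin\Sp(\cA_0)$.
\begin{enumerate}
\item Suppose that \eqref{stab} holds and that $\ran(a^{(k)})\subset\cG$ for $k<N$. Then $\zeta\notin\Sp(\cA_t)$ for small $t$, and
\begin{equation}\label{Rexp}
R_t(\zeta)=R_0(\zeta)+\sum_{k=1}^N\gamma(\zeta)a^{(k)}(t)+|t|^N\rho_t,
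\end{equation}
where $\rho_t$ is bounded in $\cB(\cH,\cH_+)$ and tends to zero strongly. It tends to zero in norm if $\tr R_t(\bfi)\to\tr R_0(\bfi)$ in norm, or if the coefficients of $a^{(N)}$ are compact.
\item If $\cF$ is transversal, then the assumptions of \textup{(1)} hold automatically,
\[
a^{(k)}=\sum_{p=1}^k\ \sum_{\substack{j_1+\dots+j_p=k\\ j_1,\dots,j_p\ge1}}B^{(j_1)}M(\zeta)B^{(j_2)}\cdots M(\zeta)B^{(j_p)}\gamma(\bar\zeta)^*,
\]
and $\rho_t\to0$ in $\cB(\cH,\cD)$, locally uniformly in $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Proof of} (1). By \eqref{diff} and \eqref{stab}, $D_t(\bfi)=\cO(|t|)$. Hence $I-(\zeta-\bfi)R_t(\bfi)$ is invertible for small $t$, and
\[
R_t(\zeta)=R_t(\bfi)\big(I-(\zeta-\bfi)R_t(\bfi)\big)^{-1}.
\]
This formula, used for $\zeta$ and $\bar\zeta$, shows that $D_t(\zeta)=\cO(|t|)$ and $\gamma_t(\zeta)=\cO(1)$. It also shows that $\gamma_t(\zeta)\to\gamma(\zeta)$ in norm if $\tr R_t(\bfi)\to\tr R_0(\bfi)$ in norm. In general, comparing \eqref{rep} with \eqref{rep0} gives
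\[
(\gamma_t(\zeta)-\gamma(\zeta))\tau_0v=\gamma_t(\zeta)B_t\tau_1v-D_t(\zeta)(A^*-\zeta)v\to0,\qquad v\in\cD.
\]
Since $\cG$ is dense, $\gamma_t(\zeta)\to\gamma(\zeta)$ strongly.

The operator $\widetilde R=R_0(\zeta)+\gamma(\zeta)\sum_{k<N}a^{(k)}$ has range in $\cD$ and satisfies $(A^*-\zeta)\widetilde R=I$. By \eqref{arec},
\[
\beta_t\widetilde R=\sum_{k<N}a^{(k)}-B_t\Big(\gamma(\bar\zeta)^*+\sum_{k<N}M(\zeta)a^{(k)}\Big)=-a^{(N)}+o(|t|^N).
\]
Formula \eqref{rep} gives $R_t(\zeta)=\widetilde R-\gamma_t(\zeta)\beta_t\widetilde R$, so
\[
\rho_t=(\gamma_t(\zeta)-\gamma(\zeta))\,a^{(N)}(t/|t|)+o(1)\quad\text{in }\cB(\cH).
\]
The range of $\rho_t$ lies in $\ker(A^*-\zeta)$, where the norms of $\cH$ and $\cH_+$ are equivalent. All assertions of (1) follow.

{\it Proof of} (2). Now $\cG=\cF$, and $\gamma(\zeta)=(I+(\zeta-\bfi)R_0(\zeta))\gamma(\bfi)$ is locally bounded in $\cB(\cF,\cD)$ as a function of $\zeta$. For small $t$ the resolvent $R_t(\zeta)$ is therefore given by \eqref{krein} with $B=B_t$. It remains to expand $(I-M(\zeta)B_t)^{-1}$ in a Neumann series.
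\end{proof}

We turn to the splitting of a discrete eigenvalue.

\begin{hypothesis}\label{h3}
The number $\lambda$ is an isolated eigenvalue of $\cA_0$ of multiplicity $m<\infty$. We denote its eigenspace by $\cN$ and the orthogonal projection onto $\cN$ by $P$.
\end{hypothesis}

Suppose that $B_t=\cO(|t|)$ and that \eqref{stab} holds. Then $D_t(\bfi)=\cO(|t|)$, so the spectrum of $\cA_t$ near $\lambda$ consists of $m$ eigenvalues, counted with multiplicity, and their Riesz projection satisfies $P_t=P+\cO(|t|)$. These eigenvalues are those of the self-adjoint operator $W_t$ in $\cN$ given by
\[
W_t=U_t^*\cA_tU_t,\qquad U_t=P_t(PP_t|_\cN)^{-1/2}:\cN\to\cH.
\]
This is the operator expanded to the second order in \cite{LS2}.

Let $S_t$ be the inverse of $\cA_t-\lambda$ on $\ran(I-P_t)$, extended by zero to $\ran(P_t)$. The operators $S_t$, $\tau_1S_t$ and $\tau_1P_t$ are $\cO(1)$, the last two by \eqref{stab}. Taking $w=S_tf$ and $w=P_tf$ in \eqref{greent}, we get, for $v\in\cD$,
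\begin{align}
(I-P_t)v&=S_t(A^*-\lambda)v+(\tau_1S_t)^*\beta_tv,\label{G1}\\
(\cA_t-\lambda)P_tv&=P_t(A^*-\lambda)v+(\tau_1P_t)^*\beta_tv.\label{G2}
\end{align}
Put $g=\tau_1|_\cN$ and $\sigma=(\tau_1S_0)^*$. For $t=0$ these identities show that $\sigma y\in\cD$, $\tau_0\sigma y=y$ and $(A^*-\lambda)\sigma y=-g^*y$ for $y\in\cG$. The last equality extends to $y\in\cF$ by density, so $\sigma\in\cB(\cF,\cH_+)$. Also, $P\sigma=0$. The reduced Dirichlet-to-Neumann map
\[
M_\lambda=\tau_1\sigma,\qquad\dom(M_\lambda)=\cG,
\]
is thus symmetric by \eqref{green}, and $M_\lambda-E$ is bounded by \eqref{Eest}.

Let $V^{(0)}$ be the embedding of $\cN$ into $\cH$, and for $k\ge1$ set
\begin{equation}\label{brec}
\begin{split}
&b^{(k)}=\sum_{j=1}^kB^{(j)}\tau_1V^{(k-j)},\qquad L^{(k)}=-g^*b^{(k)},\\
&V^{(k)}=\sigma b^{(k)}+S_0\sum_{j=1}^{k-1}V^{(k-j)}L^{(j)}.
\end{split}
\end{equation}
If $\ran(b^{(k)})\subset\cG$, then $\ran(V^{(k)})\subset\cD$ and $\tau_0V^{(k)}=b^{(k)}$, so the recursion can be continued.

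\begin{theorem}\label{tEig}
Assume Hypotheses \ref{h2} and \ref{h3}, and let $Q_t$ have an expansion of order $N\ge1$. Suppose that \eqref{stab} holds and that $\ran(b^{(k)})\subset\cG$ for $k<N$; both conditions hold if $\cF$ is transversal. Put $V=\sum_{k=0}^NV^{(k)}(t)$ and $L=\sum_{k=1}^NL^{(k)}(t)$. Then, in norm,
\begin{equation}\label{Wexp}
\begin{split}
P_t&=V(V^*V)^{-1}V^*+o(|t|^N),\\
W_t&=\lambda+(V^*V)^{1/2}L(V^*V)^{-1/2}+o(|t|^N).
\end{split}
\end{equation}
In particular, $P_t$ and $W_t$ have expansions of order $N$. If $m=1$, the eigenvalue of $\cA_t$ near $\lambda$ is $\lambda+L+o(|t|^N)$. If $d=1$, the $m$ eigenvalues near $\lambda$ can be labeled so that each has an expansion of order $N$.
\end{theorem}

\begin{proof}
Since $PV^{(k)}=0$ for $k\ge1$, the recursion gives $(A^*-\lambda)V^{(k)}=\sum_{j=1}^kV^{(k-j)}L^{(j)}$. Hence $(A^*-\lambda)V=VL+\cO(|t|^{N+1})$. The range of $V^{(N)}$ need not lie in $\cD$, so we take a linear map $p:\cN\to\cG$ and set
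\[
\widehat V=V+\sigma(p-b^{(N)}):\cN\to\cD .
\]
Let $\delta_t=|t|^{N+1}+\|B_t-\sum_{j\le N}B^{(j)}\|=o(|t|^N)$. With constants independent of $p$, we have
\begin{align}
(A^*-\lambda)\widehat V-\widehat VL&=\cO(\|p-b^{(N)}\|+\delta_t),\label{res1}\\
\beta_t\widehat V&=p-b^{(N)}-B_tM_\lambda p+\cO(\delta_t).\label{res2}
\end{align}
Both expressions are $\cO(\varepsilon)$, where $\varepsilon=\|p-b^{(N)}\|+|t|\,\|M_\lambda p\|+\delta_t$.

Put $X=P_t\widehat V$ and $Z=\widehat V-X$. By \eqref{G1}, $Z=S_tZL+\cO(\varepsilon)$, and so $Z=\cO(\varepsilon)$ because $L=\cO(|t|)$. By \eqref{G2}, $(\cA_t-\lambda)X=XL+\cO(\varepsilon)$. Subtracting this from \eqref{res1} bounds $(A^*-\lambda)Z$ as well, and therefore
\begin{equation}\label{Zest}
\|(I-P_t)\widehat V\|_+=\cO(\varepsilon).
\end{equation}

Since $\cG$ is dense and $\dim\cN<\infty$, the coefficients of $b^{(N)}$ are norm limits of operators with ranges in $\cG$. We can thus choose $p$, depending on $t$, so that $\varepsilon=o(|t|^N)$. Then $X=V+o(|t|^N)$ and $PX=I+o(|t|^N)$. The operator $V_t=X(PX)^{-1}$ is the inverse of $P|_{\ran(P_t)}$, so $V_t=P_t(PP_t|_\cN)^{-1}$. It satisfies
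\[
V_t=V+o(|t|^N),\qquad(\cA_t-\lambda)V_t=V_tL+o(|t|^N).
\]
As $U_t=V_t(V_t^*V_t)^{-1/2}$ and $P_t=U_tU_t^*$, this proves \eqref{Wexp}.

Let $d=1$. The Taylor polynomial of $W_t$ is self-adjoint for real $t$, so its eigenvalues can be labeled analytically by Rellich's theorem \cite[Section II.6]{K80}. By the min-max principle they differ from the eigenvalues of $W_t$ by $o(|t|^N)$.
\end{proof}

\begin{remark}
Since $V^*V=I+\cO(|t|^2)$, the case $N=2$ of \eqref{Wexp} reads
\[
W_t=\lambda-g^*B^{(1)}g-g^*\big(B^{(2)}+B^{(1)}M_\lambda B^{(1)}\big)g+o(|t|^2).
\]
For $d=1$ and an ordinary triplet this is the Hessian formula of \cite{LS2}. Under \eqref{stab}, it therefore holds for any trace and any $d$ whenever its right-hand side is defined. For $N=1$ there is no range condition, so for a fixed trace the Hadamard formula of \cite{LS1} needs only the boundedness of $\tr R_t(\bfi)$ and not its continuity.
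\end{remark}

We now ask to what extent the assumptions of Theorems \ref{tRes} and \ref{tEig} are necessary. We call a family as in Hypothesis \ref{h2} a \emph{positive path} if $d=1$, $Q_t$ is of class $C^1$, and $\dot B_0\ge c>0$, where the dot denotes the $t$-derivative. The last condition says that $-\omega(\dot Q_0x,x)\ge c\|x\|^2$ for $x\in\cF$.

The map $[\tau_0,\tau_1]^\top$ is itself a closed trace operator, with boundary space $\cF$, and our hypotheses are preserved by the substitutions
\begin{align}
(A,\cA_t,\tau_0,B_t)&\mapsto(-A,-\cA_t,-\tau_0,-B_t),\label{flip}\\
(\tau_0,\tau_1,B_t)&\mapsto(K^{-1}\tau_0,K\tau_1,K^{-1}B_tK^{-1}),\label{scale}
\end{align}
where $K\in\cB(\cF)$ is positive and invertible. They replace $E$ by $-E(-\bfi)$ and by $KEK$, respectively. By \eqref{flip}, results on positive paths also cover the case $\dot B_0\le-c$.

\begin{proposition}\label{pStab}
For a positive path with $\cI=[0,t_1)$, the following are equivalent:
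\begin{enumerate}
\item $\|R_t(\bfi)-R_0(\bfi)\|_{\cB(\cH)}<1$ for all small $t>0$;
\item $E$ is self-adjoint and bounded from above;
\item the stability condition \eqref{stab} holds.
\end{enumerate}
In this case $R_t(\bfi)-R_0(\bfi)=\cO(t)$ and, for small $t>0$,
\begin{equation}\label{apriori}
\|\tau_1v\|\le C\big(\|v\|_++t^{-1}\|\beta_tv\|\big),\qquad v\in\cD.
\end{equation}
\end{proposition}

\begin{proof}
For small $t>0$ we have $c\le\dot B_t\le C$ and $ct\le B_t\le Ct$. Assume (2). Then $B_t^{-1}-E\ge c/t$ for small $t$, with a new constant $c$, and
\[
(B_t^{-1}-E)\tau_0v=B_t^{-1}\beta_tv+(\tau_1v-E\tau_0v).
\]
By \eqref{Eest}, $\|\tau_0v\|\le C(\|\beta_tv\|+t\|v\|_+)$. Since $\tau_1v=B_t^{-1}(\tau_0v-\beta_tv)$, we obtain \eqref{apriori}. Taking $v=R_t(\bfi)f$ gives (3). By \eqref{diff}, (3) implies $D_t(\bfi)=\cO(t)$ and hence (1). It remains to deduce (2) from (1).

{\bf Step 1.} For $s=1/t\in(s_0,\infty)$, with $s_0$ large, put $\Theta_s=B_t^{-1}$ and $H_s=\Theta_s-E$. The operator $H_s$ is closed and symmetric. The derivative $\Theta_s'=t^2B_t^{-1}\dot B_tB_t^{-1}$ satisfies $c\le\Theta'_s\le C$, and we fix these two constants for the rest of the proof. By (1), $\cC_\bfi+\bfi D_t(\bfi)$ is invertible, so \eqref{key} gives
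\[
H_sY_s=\gamma(\bfi)^*,\qquad Y_s:=\tau_0R_t(\bfi)\big(\cC_\bfi+\bfi D_t(\bfi)\big)^{-1}\in\cB(\cH,\cF).
\]
Thus the range of every $H_s$ contains the dense subspace $\mathcal R=\ran(\gamma(\bfi)^*)$. In particular, $H_s$ is injective. For $x,\tilde x\in\mathcal R$ write $y_s=H_s^{-1}x$ and $\tilde y_s=H_s^{-1}\tilde x$. By symmetry of $H_r$,
\begin{equation}\label{two}
\langle y_s-y_r,\tilde x\rangle=\langle H_ry_s-x,\tilde y_r\rangle=-\langle(\Theta_s-\Theta_r)y_s,\tilde y_r\rangle .
\end{equation}
Consequently, if $s_k\to r>s_0$ and $\|Y_{s_k}\|\le\ell$, then $Y_{s_k}\to Y_r$ weakly. In particular, the sets $\{s:\|Y_s\|\le\ell\}$ are closed in $(s_0,\infty)$.

{\bf Step 2.} Suppose that $\|Y_s\|$ is locally bounded on an interval $(\alpha,\alpha')\subset(s_0,\infty)$. Let $x\in\mathcal R$, $\|x\|=1$. By \eqref{two} and weak continuity, the real function $\psi(s)=\langle y_s,x\rangle$ is differentiable there, and
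\[
\psi'(s)=-\langle\Theta_s'y_s,y_s\rangle\le-c\,\psi(s)^2 .
\]
If $\psi(s)>0$, then $\psi>0$ and $(1/\psi)'\ge c$ on $(\alpha,s]$. If $\psi(s)<0$, then $\psi<0$ and $(1/\psi)'\ge c$ on $[s,\alpha')$. Integration gives
\begin{equation}\label{ric}
-\frac1{c(\alpha'-s)}\le\langle H_s^{-1}x,x\rangle\le\frac1{c(s-\alpha)} .
\end{equation}
By polarization and density, $H_s^{-1}$ is bounded on $\mathcal R$. Since $H_s$ is closed, it is surjective and hence self-adjoint, and \eqref{ric} holds for all unit vectors $x\in\cF$.

{\bf Step 3.} Let $\Sigma$ be the set of points of $(s_0,\infty)$ that have no neighborhood on which $\|Y_s\|$ is bounded. It is relatively closed; suppose that it is not empty. By Step 1 and Baire's theorem there are $s_*\in\Sigma$, $0<\delta<(s_*-s_0)/2$ and $\ell$ such that $\|Y_r\|\le\ell$ for all $r\in\Sigma$ with $|r-s_*|<2\delta$. Let $s\notin\Sigma$, $|s-s_*|<\delta$, and let $r\in\Sigma$ be nearest to $s$. Then $|r-s_*|<2\delta$, and Step 2 gives $\|H_s^{-1}\|\le(c|s-r|)^{-1}$. Therefore
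\[
\|Y_s\|=\|Y_r-H_s^{-1}(\Theta_s-\Theta_r)Y_r\|\le(1+C/c)\ell .
\]
So $\|Y_s\|$ is bounded near $s_*$, a contradiction. Hence Step 2 applies to $(s_0,\infty)$, and $H_s$ is self-adjoint with $H_s^{-1}\ge0$. Thus $E=\Theta_s-H_s$ is self-adjoint and $E\le\Theta_s$.
\end{proof}

We can now show that transversality is exactly the condition that replaces the ordinary triplet assumption of \cite{LS2}.

\begin{theorem}\label{tOpt}
Fix $\cA_0$ and $\cF$ as in Hypothesis \ref{h2}, and consider families through $\cA_0$ that satisfy this hypothesis with $\cI$ an open interval. The following are equivalent:
\begin{enumerate}
\item $\cF$ is transversal;
\item $R_t(\bfi)$ has expansions of all orders for every family with $Q_t$ of class $C^\infty$;
\item $R_t(\bfi)\to R_0(\bfi)$ in norm for every family with $Q_t$ of class $C^\infty$;
\item $R_t(\bfi)\to R_0(\bfi)$ in norm for at least one positive path.
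\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{tRes} shows that (1) implies (2), and (2) implies (3) because it is also required at $t=0$. Lemma \ref{lWeyl}(4) with $B=tI$ shows that (1) implies (4). Assume (4). Proposition \ref{pStab} for $t\ge0$ shows that $E$ is self-adjoint and bounded from above. The same proposition, applied after \eqref{flip} and the change $t\mapsto-t$, shows that $E$ is bounded from below. So $E$ is bounded and (1) holds.

Finally, suppose that (1) fails; we show that (3) fails. Since $E$ is symmetric and unbounded, there are unit vectors $\phi_k\in\cG$ such that $\xi_k=\langle E\phi_k,\phi_k\rangle$ satisfies $|\xi_k|\ge2^{k^2}$. Put $\varrho_k=\|\gamma(\pm\bfi)\phi_k\|^2>0$; the two signs give the same number because $\cC_\bfi$ is unitary. Let $B=\mu\langle\cdot,\phi_k\rangle\phi_k$, $\mu\in\bbR$. As $\Im\langle M(\pm\bfi)\phi_k,\phi_k\rangle=\pm\varrho_k$, Lemma \ref{lWeyl}(4) applies to $B$. For $\zeta=\bfi$ the second term in \eqref{krein} has norm
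\[
\frac{|\mu|\varrho_k}{|1-\mu\xi_k-\bfi\mu\varrho_k|},
\]
which increases from $0$ to $1$ as $\mu$ moves from $0$ to $1/\xi_k$. Given $\eta_k\in(0,1]$, let $\mu_k$ be the point of this segment where the norm equals $\eta_k$. Choose $\chi\in C_0^\infty((3/4,5/4))$ with $0\le\chi\le1=\chi(1)$, and set
\[
B_t=\sum_{k\ge1}\chi(2^kt)\mu_k\langle\cdot,\phi_k\rangle\phi_k .
\]
The terms have disjoint supports in $t$, and $|\mu_k|\le2^{-k^2}$. Hence $B_t$ is of class $C^\infty$ and vanishes to infinite order at $t=0$. The corresponding extensions satisfy Hypothesis \ref{h2}, and $\|D_t(\bfi)\|=\eta_k$ for $t=2^{-k}$. With $\eta_k=1$, this contradicts (3).
\end{proof}

\begin{remark}
With $\eta_k=1/k$, the last construction gives a norm continuous resolvent without a first order expansion, although all $a^{(k)}$ vanish. So for general paths \eqref{stab} cannot be replaced by continuity of the resolvent.
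\end{remark}

There remains the case of one-sided positive paths, where $E$ may be unbounded. Assume the conditions of Proposition \ref{pStab}. For $\theta\in\{0,\frac12\}$ let $\cG_\theta=\dom(|E|^\theta)$ with the graph norm, so that $\cG_0=\cF$ and $\cG_{1/2}$ is the form domain of $E$. Replacing $E$ by $E(\zeta)$ or $M_\lambda$ gives the same spaces with equivalent norms. Since $d=1$, from now on a superscript $(k)$ denotes the coefficient of $t^k$.

\begin{definition}\label{dCN}
Let $\cX$ be a Hilbert space. An operator $b\in\cB(\cX,\cF)$ is \emph{$\theta$-regular} if it is a limit in $\cB(\cX,\cG_\theta)$ of bounded operators with ranges in $\cG$. If $\dim\cX<\infty$, this means just that $\ran(b)\subset\cG_\theta$. Write $N=2n+1+2\theta$ with an integer $n\ge0$ and $\theta\in\{0,\frac12\}$. A recursion such as \eqref{arec} or \eqref{brec} \emph{satisfies condition $(\mathrm C_N)$} if its first $n$ terms ($a^{(k)}$ or $b^{(k)}$, respectively) have ranges in $\cG$ and the next term is $\theta$-regular.
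\end{definition}

\begin{theorem}\label{tSharp}
Consider a positive path with $\cI=[0,t_1)$ such that $R_t(\bfi)\to R_0(\bfi)$ in norm. Let $Q_t$ be of class $C^2$ and have an expansion of order $N\ge1$.
\begin{enumerate}
\item For $\zeta\notin\Sp(\cA_0)$, the resolvent $R_t(\zeta)$ has an expansion of order $N$ in $\cB(\cH)$ if and only if the recursion \eqref{arec} satisfies $(\mathrm C_N)$.
\item Assume Hypothesis \ref{h3}, and let $\lambda_1(t)\le\dots\le\lambda_m(t)$ be the eigenvalues of $\cA_t$ near $\lambda$. The following are equivalent:
\begin{enumerate}
\item each $\lambda_j(t)$ has an expansion of order $N$;
\item the sum $\lambda_1(t)+\dots+\lambda_m(t)$ has an expansion of order $N$;
\item the recursion \eqref{brec} satisfies $(\mathrm C_N)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof isolates the first term of the resolvent, or of the eigenvalues, that may fail to be a power of $t$. The next lemma analyzes this term.

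\begin{lemma}\label{lMom}
Let $M$ be self-adjoint in $\cF$ and bounded from above, let $b\in\cB(\cX,\cF)$, and let $n\ge0$ be an integer. For small $t>0$ put
\[
f(t)=b^*M(I-tM)^{-1}b,\qquad\kappa=\kappa(t)=1+\|M(I-tM)^{-1}b\|,
\]
so that $t\kappa=\cO(1)$. Suppose that $h(0)=0$ and
\begin{equation}\label{hform}
h(t)=t^{2n+2}\big(f(t)+\cO(t\kappa)\big)\quad\text{in }\cB(\cX).
\end{equation}
Then, for $\theta\in\{0,\frac12\}$, the function $h$ has an expansion of order $2n+1+2\theta$ if and only if $b$ is $\theta$-regular, with $\dom(M)$ and $\dom(|M|^\theta)$ in the roles of $\cG$ and $\cG_\theta$. If $h$ has an expansion of order $2n+3$, then $\ran(b)\subset\dom(M)$.
\end{lemma}

\begin{proof}
The positive part of $M$ is bounded. It changes $f$ by a constant plus $\cO(t)$, and $\kappa$ by $\cO(1)$. So we may assume that $M=-\Lambda$ with $\Lambda\ge0$. Let $\Pi_r$ be the spectral projection of $\Lambda$ for $(r,\infty)$. Then $b$ is $\theta$-regular if and only if $\Lambda^\theta b\in\cB(\cX,\cF)$ and $\|\Pi_r\Lambda^\theta b\|\to0$ as $r\to\infty$. Indeed, under this condition the operators $(I-\Pi_r)b$ approximate $b$. Conversely, the condition holds if $\Lambda b$ is bounded, and it is preserved under limits.

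Let $F_t=t\Lambda(I+t\Lambda)^{-1}$. Then $F_t\to0$ strongly and $\frac12\Pi_{1/t}\le F_t\le tr+\Pi_r$. Hence, for any bounded $a$,
\begin{equation}\label{tail}
a^*F_ta\text{ converges in norm}\iff\|a^*F_ta\|\to0\iff\lim_{r\to\infty}\|\Pi_ra\|=0 .
\end{equation}
Since $h(t)=t^{2n+1}(-b^*F_tb+\cO(t))$, this settles the case $\theta=0$. It also shows that an expansion of $h$ has no terms of degree at most $2n+1$.

If $h$ has an expansion of order $2n+2$, then $f$ is therefore bounded, and $a=\Lambda^{1/2}b$ is bounded by monotone convergence. Whenever $a$ is bounded, we have $\kappa=\cO(t^{-1/2})$ and $f(t)=-a^*a+a^*F_ta$. So \eqref{tail} settles the case $\theta=\frac12$.

If $h$ has an expansion of order $2n+3$, then $a^*F_ta=\cO(t\kappa)$. Thus
\[
(\kappa-1)^2=\|a^*\Lambda(I+t\Lambda)^{-2}a\|\le t^{-1}\|a^*F_ta\|=\cO(\kappa).
\]
Hence $\kappa$ is bounded, and $\ran(b)\subset\dom(\Lambda)$ by monotone convergence.
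\end{proof}

\begin{proof}[Proof of Theorem \ref{tSharp}]
All conclusions of Proposition \ref{pStab} are available. The substitution \eqref{scale} multiplies $a^{(k)}$, $b^{(k)}$, $\cG$ and $\cG_\theta$ by $K^{-1}$, so it preserves $(\mathrm C_N)$. Taking $K=\dot B_0^{1/2}$, we may assume that $B_t=t+\cO(t^2)$.

In Steps 1 and 2, we fix $n\ge0$ with $2n+1\le N$ and suppose that the first $n$ terms of the relevant recursion have ranges in $\cG$. Since $n+2\le\max\{N,2\}$,
\begin{equation}\label{Btail}
B_t=\sum_{j\le n+1}t^jB^{(j)}+\cO(t^{n+2}).
\end{equation}

{\bf Step 1. The resolvent.} In this step $\gamma,E,\cC,D_t$ stand for $\gamma(\zeta),E(\zeta),\cC_\zeta,D_t(\zeta)$, and $\eta=\Im\zeta$. Put
\[
G_t=(B_t^{-1}-E)^{-1}=\cO(t),\qquad\Psi_t=\gamma G_t\gamma^*,\qquad\Psi_0=0.
\]
By \eqref{diff} and \eqref{key}, $D_t=\Psi_t(\cC+\bfi\eta D_t)$. Hence
\[
\Psi_t=D_t(\cC+\bfi\eta D_t)^{-1},\qquad D_t=(I-\bfi\eta\Psi_t)^{-1}\Psi_t\cC,
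\]
so $R_t(\zeta)$ has an expansion of order $N$ if and only if $\Psi_t$ has one.

Define $e^{(k)}=B^{(k)}\gamma^*+\sum_{j<k}B^{(j)}Ee^{(k-j)}$. In terms of formal power series, this recursion and \eqref{arec} read
\[
e=B(\gamma^*+Ee),\qquad a=B\big(\gamma^*(\cC+\bfi\eta\gamma a)+Ea\big).
\]
It follows by induction that, as long as $e^{(1)},\dots,e^{(k-1)}$ have ranges in $\cG$,
\[
a^{(k)}=e^{(k)}\cC+\bfi\eta\sum_{j<k}e^{(j)}\gamma a^{(k-j)}.
\]
The sum has range in $\cG$, and $\cC$ is unitary. So $a^{(k)}$ has range in $\cG$, or is $\theta$-regular, exactly when the same is true of $e^{(k)}$. We may therefore work with $e^{(k)}$.

Let $b=e^{(n+1)}$, and let $f,\kappa$ be as in Lemma \ref{lMom} with $M=E$. Put
\[
y=G_t\gamma^*,\qquad\tilde y=\sum_{k=1}^nt^ke^{(k)},\qquad x=\gamma^*+E\tilde y,\qquad r=B_tx-\tilde y .
\]
Then $r=t^{n+1}(b+\cO(t))$ by \eqref{Btail}, and $(I-B_tE)(y-\tilde y)=r$. The operator
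\[
E_t=EG_tB_t^{-1}=B_t^{-1}G_tB_t^{-1}-B_t^{-1}
\]
is self-adjoint, has norm $\cO(1/t)$, and satisfies $E_t(I-B_tE)=E$ on $\cG$. Thus $E(y-\tilde y)=E_tr$ and $y-\tilde y=r+B_tE_tr$. Using $\gamma^*=x-E\tilde y$, we find
\[
\Psi_t-\gamma\tilde y=x^*(y-\tilde y)-\tilde y^*E(y-\tilde y)=x^*r+r^*E_tr .
\]
Let $E^0_t=E(I-tE)^{-1}$. The identity $E_t-E^0_t=E_t(B_t-t)E^0_t$ gives first $E_tb=\cO(\kappa)$, and then $b^*E_tb-f(t)=\cO(t^2\kappa^2)=\cO(t\kappa)$. Hence $h(t)=r^*E_tr$ has the form \eqref{hform}, and
\begin{equation}\label{split1}
\Psi_t=\Phi_t+h(t),
\end{equation}
where $\Phi_t=\gamma\tilde y+x^*r$ has an expansion of order $N$ because $B_t$ has one.

{\bf Step 2. The eigenvalues.} Now let $b=b^{(n+1)}$, and let $f,\kappa$ be as in Lemma \ref{lMom} with $M=M_\lambda$. Put $q=(I-tM_\lambda)^{-1}b$, so that $q-b=tM_\lambda q=\cO(t\kappa)$, and set
\[
\widetilde V=\sum_{k=0}^nt^kV^{(k)},\qquad Y=t^{n+1}\big(V^{(n+1)}+\sigma(q-b)\big).
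\]
Then $\widetilde V+Y$ is the operator $\widehat V$ from the proof of Theorem \ref{tEig}, for the order $n+1$ and $p=t^{n+1}q$. By \eqref{Zest}, \eqref{res2} and \eqref{Btail},
\begin{align*}
&\|(I-P_t)\widehat V\|_+=\cO(t^{n+2}\kappa),\\
&\beta_t\widehat V=t^{n+1}(t-B_t)M_\lambda q+\cO(t^{n+2})=\cO(t^{n+2}).
\end{align*}
Since $PY=0$ and $\|Y\|_+=\cO(t^{n+1})$, we also have $\|P_tY\|_+=\cO(t^{n+2})$. Write
\[
Z:=(I-P_t)\widetilde V=Z'-Y,\qquad Z'=(I-P_t)\widehat V+P_tY .
\]
Using $\beta_tP_t=0$, and \eqref{apriori} for the last bound, we obtain
\begin{equation}\label{Zp}
\|Z'\|_+=\cO(t^{n+2}\kappa),\qquad\beta_tZ'=\cO(t^{n+2}),\qquad\tau_1Z'=\cO(t^{n+1}).
\end{equation}
The operator $V^{(n+1)}-\sigma b$ has range in $\dom(\cA_0)$. With $w=\tau_1(V^{(n+1)}-\sigma b)$, which does not depend on $t$, we have
\begin{equation}\label{Yp}
\begin{split}
&\|Y-t^{n+1}V^{(n+1)}\|_+=\cO(t^{n+2}\kappa),\\
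&\tau_1Y=t^{n+1}(M_\lambda q+w),\qquad\beta_tY=t^{n+1}(b+\cO(t)).
\end{split}
\end{equation}

For linear maps $F,F':\cN\to\cD$ define an operator in $\cN$ by
\[
\fa_t[F,F']=(F')^*(A^*-\lambda)F+(\tau_1F')^*\beta_tF,\qquad\fa_t[F]=\fa_t[F,F].
\]
By \eqref{green}, $\fa_t[F,F']^*=\fa_t[F',F]$. By \eqref{Zp} and \eqref{Yp}, both $\fa_t[Z']$ and $\fa_t[Z',Y]$ are $\cO(t^{2n+3}\kappa)$. Therefore
\begin{equation}\label{aZ}
\fa_t[Z]=\fa_t[Y]+\cO(t^{2n+3}\kappa)=t^{2n+2}\big(f(t)+K_0+\cO(t\kappa)\big),
\end{equation}
where $K_0=(V^{(n+1)})^*(A^*-\lambda)V^{(n+1)}+w^*b$ is constant.

Let $X=P_t\widetilde V$. Since $\beta_tX=0$ and $\ran(Z)\perp\ran(P_t)$, we have $\fa_t[X,Z]=0$. Thus
\[
X^*(\cA_t-\lambda)X=\fa_t[\widetilde V]-\fa_t[Z],\qquad X^*X=\widetilde V^*\widetilde V+\cO(t^{2n+2}).
\]
Here $\fa_t[\widetilde V]=\cO(t)$ and $\widetilde V^*\widetilde V=I+\cO(t^2)$. The numbers $\lambda_j(t)-\lambda$ are the eigenvalues of the self-adjoint operator
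\[
\Xi_t=(X^*X)^{-1/2}X^*(\cA_t-\lambda)X(X^*X)^{-1/2}.
\]
By \eqref{aZ} and the preceding estimates,
\begin{equation}\label{split2}
\Xi_t=\Phi_t-h(t),\qquad\Phi_t=(\widetilde V^*\widetilde V)^{-1/2}\fa_t[\widetilde V](\widetilde V^*\widetilde V)^{-1/2}-t^{2n+2}K_0,
\end{equation}
with $h$ of the form \eqref{hform}. Again $\Phi_t$ has an expansion of order $N$, since $\widetilde V$ is a polynomial with coefficients in $\cB(\cN,\cD)$. The matrix trace of $h$ also has the form \eqref{hform}. To see this, take for $M$ the direct sum of $m$ copies of $M_\lambda$, and replace $b$ by the vector $(bu_1,\dots,bu_m)$, where $u_1,\dots,u_m$ is an orthonormal basis of $\cN$.

{\bf Step 3. Conclusion.} Write $N=2n_0+1+2\theta$. If $(\mathrm C_N)$ holds, we use \eqref{split1} or \eqref{split2} with $n=n_0$. By Lemma \ref{lMom}, $\Psi_t$ or $\Xi_t$, respectively, has an expansion of order $N$. In the second case, Rellich's theorem and the min-max principle give (a), because finitely many analytic functions keep their order on some interval $(0,\epsilon)$. Clearly (a) implies (b).

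Conversely, suppose that $\Psi_t$, or the matrix trace of $\Xi_t$, has an expansion of order $N$. We use \eqref{split1} or \eqref{split2} successively for $n=0,1,\dots,n_0$. If $n<n_0$, then $2n+3\le N$, so by Lemma \ref{lMom} the term of index $n+1$ has range in $\cG$, and we may pass to $n+1$. For $n=n_0$ the lemma shows that the term of index $n_0+1$ is $\theta$-regular. This is $(\mathrm C_N)$.
\end{proof}

\begin{example}[Robin Laplacian in the Dirichlet limit]\label{exRobin}
Let $\Omega$ be a bounded Lipschitz domain of dimension at least two, let $A$ be the minimal operator $-\Delta$ in $L^2(\Omega)$, and let
\[
\mathfrak H=L^2(\partial\Omega),\quad\cD=\{u\in H^{3/2}(\Omega):\Delta u\in L^2(\Omega)\},\quad\Gamma_0u=u|_{\partial\Omega},\quad\Gamma_1u=-\partial_\nu u,
\]
where $\nu$ is the outer normal. We use the following facts from \cite[Section 4]{BM} and \cite{BGM}. The maps $\Gamma_0:\cD\to H^1(\partial\Omega)$ and $\Gamma_1:\cD\to L^2(\partial\Omega)$ are bounded for the natural norm of $\cD$ and are onto. Their kernels are the domains of the Dirichlet and Neumann Laplacians. Green's formulas hold on $\cD$, the range of $\tr$ is dense, and $\Gamma_1(\ker\Gamma_0)$ is dense in $\mathfrak H$. It follows that $u\mapsto((1-\Delta)u,\Gamma_1u)$ is an isomorphism of $\cD$ onto $L^2(\Omega)\times\mathfrak H$. Hence $\tr$ is closed, and the Neumann plane is transversal.

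Let $\cA_0$ be the Dirichlet Laplacian. We identify $\cF=\{0\}\times\mathfrak H$ with $\mathfrak H$, so that $\tau_j=\Gamma_j$. The operator $-M(-1)$ is the Dirichlet-to-Neumann map of $1-\Delta$. It is nonnegative and onto, hence self-adjoint. Thus $\cG=H^1(\partial\Omega)$ and, by interpolation, $\cG_{1/2}=H^{1/2}(\partial\Omega)$. In particular, the Dirichlet plane is not transversal.

For $t>0$ let $\cA_t$ be the restriction of $-\Delta$ to $\{u\in\cD:u+t\partial_\nu u=0\text{ on }\partial\Omega\}$. It is self-adjoint, since it is symmetric and $R_0(-1)+\gamma(-1)(t^{-1}-M(-1))^{-1}\gamma(-1)^*$ is a right inverse of $\cA_t+1$. Here $B_t=t$, and condition (2) of Proposition \ref{pStab} holds. So Theorem \ref{tSharp} applies for every $N$, with $b^{(1)}u=-\partial_\nu u$. The Robin eigenvalues that converge to a Dirichlet eigenvalue $\lambda$ with eigenspace $\cN$ all have expansions
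\begin{itemize}
\item of order $1$, always, as was proved in \cite{O};
\item of order $2$ if and only if $\partial_\nu u\in H^{1/2}(\partial\Omega)$ for all $u\in\cN$;
\item of order $3$ if and only if $\partial_\nu u\in H^{1}(\partial\Omega)$ for all $u\in\cN$.
\end{itemize}
Suppose that $\lambda$ is simple, with normalized eigenfunction $u$, and that $\phi=-\partial_\nu u\in H^1(\partial\Omega)$. Then \eqref{split2} with $n=1$ and $\widetilde Vu=u+t\sigma\phi$ gives
\[
\lambda(t)=\lambda-t\|\phi\|^2-t^2\langle M_\lambda\phi,\phi\rangle-t^3\big(\|M_\lambda\phi\|^2-\|\phi\|^2\|\sigma\phi\|^2\big)+o(t^3).
\]

Let $\Omega$ be a polygon and let $u>0$ be its Dirichlet ground state. In polar coordinates at a vertex with angle $\vartheta\ne\pi$, separation of variables gives the Bessel series
\[
u=\sum_{k\ge1}\alpha_kJ_{k\pi/\vartheta}(\sqrt\lambda\,r)\sin(k\pi\varphi/\vartheta),
\]
where $\alpha_1>0$ because $u>0$. On both adjacent sides, therefore, $\phi\sim c\,r^{\pi/\vartheta-1}$ and $\partial_r\phi\sim c(\pi/\vartheta-1)r^{\pi/\vartheta-2}$ as $r\to0$. Away from the vertices $\phi$ is smooth. Hence $\phi\in H^1(\partial\Omega)$ exactly when all angles are smaller than $2\pi/3$. If all angles are smaller than $\pi$, then $\phi\in W^{1,p}(\partial\Omega)\subset H^{1/2}(\partial\Omega)$ for some $p>1$. If some angle exceeds $\pi$, then $\phi\notin L^p(\partial\Omega)$ for large finite $p$, so $\phi\notin H^{1/2}(\partial\Omega)$. This proves the statement on polygons made in the introduction.

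If $\partial\Omega$ is of class $C^\infty$, then all $b^{(k)}$ have ranges in $C^\infty(\partial\Omega)$ by elliptic regularity, so the eigenvalues have expansions of all orders. On the other hand, $a^{(1)}=\Gamma_1R_0(\zeta)$ maps $L^2(\Omega)$ onto $H^{1/2}(\partial\Omega)$. It is not $\frac12$-regular, because bounded operators into $H^1(\partial\Omega)$ are compact into $H^{1/2}(\partial\Omega)$. So the resolvent has no second order expansion in norm, although it has one in the strong topology \cite{BBBT}. Thus the resolvent theorem of \cite{LS2} fails for the natural traces on a ball, even though \eqref{stab} holds.
\end{example}

\begin{remark}
If $\cF$ is not transversal and $\dot B_0$ is not definite, Theorems \ref{tRes} and \ref{tEig} give only sufficient conditions, and we do not have a criterion for an individual path. Theorem \ref{tSharp} does not extend to this case as stated, because singular terms can cancel. For instance, let $\cA_t$ be the Robin Laplacian of a nonconvex polygon and let $\lambda$ be the lowest Dirichlet eigenvalue. The two eigenvalues of $\cA_t\oplus(2\lambda-\cA_t)$ near $\lambda$ have a constant sum, but neither has a second order expansion.
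\end{remark}

\end{document}
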